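\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{block}[equation]{}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
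\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\jjj}{\mathfrak{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Loj}{\mathcal{L}}
\newcommand{\maxax}{\mathcal{M}}
\newcommand{\JP}{\mathrm{J}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\tX}{\tilde X}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\set}[2]{\left\{ #1 \,\middle\vert\, #2 \right\}}
\newcommand{\newpol}[2]{\left\{\begin{array}{c} #1 \\ \hline\hline #2 \end{array}\right\}}

\title{On the \L ojasiewicz exponent and Newton numbers\\
of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sigurðsson has expressed the \L ojasiewicz exponent of a Newton
nondegenerate isolated hypersurface singularity through the Newton numbers of
certain subdiagrams. We give a short algebraic proof of his theorem.
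Let $\jjj$ be the Jacobian ideal and $\m$ the maximal ideal. We compute the
multiplicity of $\jjj+\m^t$ twice, by counting monomials and by measuring
volumes. Each answer is the value at $t$ of a polynomial with integer
coefficients. For transcendental $t$ the two polynomials must be equal, and
the theorem follows by evaluating them at $-1$. The proof uses no resolution
of singularities, polar curves, generic sections or Milnor fibers.

In an independent last section, we give short proofs of his resolution
formulas for the Jacobian and alternating Jacobian polygons, and of the
equality of their degrees.
\end{abstract}

\tableofcontents

\section{Introduction} \label{s:intro}

\begin{block}
Let $f\in\cO=\C\{z_0,\ldots,z_n\}$ vanish at the origin and have an isolated
critical point there, with Milnor number $\mu\geq1$. Set $N=n+1$. The
\emph{\L ojasiewicz exponent} $\Loj=\Loj(f,0)$ is the infimum of those $t>0$
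for which $\|z\|^t=O(\|\nabla f(z)\|)$ as $z\to0$.

Suppose that $f$ is \emph{Newton nondegenerate}: for each compact face of the
polyhedron $\Gamma_+=\conv(\supp f)+\R^N_{\geq0}$, the sum of the terms of
$f$ on that face has no critical point in $(\C^*)^N$. One would then like to
read $\Loj$ from the \emph{Newton diagram} $\Gamma$, the union of the compact
faces. Lenarcik did so for curves \cite{Len}, and Brzostowski, Krasi\'nski
and Oleksik for surfaces \cite{BKO}. Brzostowski showed that $\Gamma$ always
determines $\Loj$ \cite{Brz}, and Sigurðsson found a formula in all
dimensions \cite{Sig}. Our purpose is to give a simple proof of that formula.
\end{block}

\begin{block} \label{block:notation}
We follow the notation of \cite{Sig}. Regard $v\in(0,\infty]^N$ as a linear
function on $\R_{\geq0}^N$, with $\infty\cdot0=0$. If its minimum $m_v$ on
$\Gamma_+$ is finite, let $K(v)$ be the face where it is attained. Set
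\[
  \maxax(v)=\frac{m_v}{\min_i v_i},\qquad
  s_\alpha(\Gamma)=\bigcup_{\maxax(v)\leq\alpha}K(v).
\]
A \emph{coordinate facet} is a compact face $F$ of dimension $|I|-1$ lying in
a coordinate subspace $\R^I$, where $\emptyset\neq I\subset\{0,\ldots,n\}$.
We have $F=K(v_F)$ for a vector $v_F$, unique up to scaling, whose finite
entries are those indexed by $I$. We set $\maxax(F)=\maxax(v_F)$. This
rational number is the largest intercept of the affine hull of $F$ with the
axes of $\R^I$.

For a union of compact faces $S$, let $S_-$ be the union of the segments from
$0$ to the points of $S$. Its \emph{Newton number} is
\[
  \nu(S_-)=\sum_{I\subset\{0,\ldots,n\}}
  (-1)^{N-|I|}\,|I|!\,\Vol_{|I|}(S_-\cap\R^I).
\]
The term $I=\emptyset$ equals $(-1)^N$ if $S\neq\emptyset$, and
$\nu(\emptyset)=0$. The diagram $\Gamma$ is not required to meet the
coordinate axes.
\end{block}

\begin{thmA}[{\cite[Theorem 8.4]{Sig}}] \label{thm:main}
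Let $f$ be Newton nondegenerate with an isolated singularity at $0$.
\begin{enumerate}
\item \label{it:formula}
For every $\alpha\in\Q$ we have $\nu(s_\alpha(\Gamma)_-)\leq\nu(\Gamma_-)$,
and equality holds exactly when $\alpha-1\geq\Loj(f,0)$. Hence
\[
  \Loj(f,0)=\min\set{\alpha-1\in\Q}{\nu(s_\alpha(\Gamma)_-)=\nu(\Gamma_-)}.
\]
\item \label{it:facet}
Unless $n$ is odd and $f$ has a Morse point at $0$, some coordinate facet $F$
satisfies $\Loj(f,0)=\maxax(F)-1$.
\end{enumerate}
\end{thmA}

\begin{block}
The proof in \cite{Sig} has three stages. Teissier's Jacobian polygon and an
alternating version of it are computed from an embedded resolution. The
polygons of successive generic sections are compared, by filtering a
Morse--Smale complex on the Milnor fiber. The result is then evaluated on a
toric resolution. Pham Hoang Hiep has since obtained the inequalities of the
second stage from a theorem on mixed Monge--Amp\`ere masses
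\cite[Theorem 2.6 and \S4.1.2]{Hiep}, which can take the place of the Morse
theory.

We use none of the three stages. Instead we study one function $E(t)$, to be
thought of as the multiplicity of $\jjj+\m^t$, where $\jjj$ is the Jacobian
ideal and $\m$ the maximal ideal. By a theorem of Rees, $E(t)$ reaches $\mu$
when $t$ passes $\Loj$. Counting monomials gives $E(t)=Q(t)$ for a polynomial
$Q$ with nonnegative integer coefficients. Measuring volumes gives, for
irrational $t$, an integer polynomial $R$ with $E(t)=R(t+1)$, whose constant
term is the Newton number of $s_{t+1}(\Gamma)_-$ if this set is nonempty. For
transcendental $t>1$ we must have $R(T+1)=Q(T)$, and the inequality in
Theorem~\ref{thm:main} becomes
\[
  R(0)=Q(-1)\leq Q(t)\leq\mu.
\]
\end{block}

\begin{block}
Several ingredients have been used before. Bivi\`a-Ausina detects
\L ojasiewicz exponents by adding powers of $\m$ and comparing multiplicities
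\cite{Biv}, see also \cite{BE}. The cutoffs $\max(u,t\log\|z\|)$ in
\cite{Hiep} are an analytic form of the same operation.
Lemma~\ref{lem:count} is the usual count of standard monomials
\cite[Chapter 9]{CLO}. The inclusion--exclusion in Lemma~\ref{lem:newton}
follows Kouchnirenko \cite{Kou}. Eyral, Oleksik and R\'o\.zycki treat the
Newton number as a polynomial in added axial vertices, in order to compute
L\^e numbers \cite{EOR}. What we add is the comparison of the two polynomials
at a transcendental number, and their evaluation at $-1$.
\end{block}

\begin{block}
The results of \cite{Sig} on the Jacobian polygon $\JP(f,0)$ and its
alternating version $\AJ(f,0)$ also apply to degenerate functions. Although
Theorem~\ref{thm:main} no longer depends on them, we include short proofs.
The notation is recalled in \ref{block:polygons} and \ref{block:resolution}.
\end{block}

\begin{thmA}[{\cite[\S4 and \S6]{Sig}}] \label{thm:polygons}
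Let $f$ define any isolated singularity $(X,0)$.
\begin{enumerate}
\item \label{it:res}
For an embedded resolution which factors through the blow-up of the origin,
\begin{align*}
  \JP(f,0)&=(-1)^n\sum_i\chi(D_i^\circ\setminus(\tX\cup\tH))\newpol{m_i}{n_i},\\
  \AJ(f,0)&=(-1)^n\sum_i\chi(D_i^\circ\setminus\tX)\newpol{m_i}{n_i}.
\end{align*}
\item \label{it:deg}
Unless $n$ is odd and $f$ has a Morse point at $0$, we have
$\deg\AJ(f,0)=\deg\JP(f,0)=\Loj(f,0)+1$.
\end{enumerate}
\end{thmA}

\begin{rem}
The filtration of the Morse--Smale complex in \cite[\S5]{Sig} is bypassed
here, and we do not reprove it. Nor do we repeat the toric evaluation of
Theorem~\ref{thm:polygons}\ref{it:res} in \cite[\S7]{Sig}.
\end{rem}

\begin{center}$*\quad*\quad*$\end{center}

\begin{block}
In Section~\ref{s:mult}, we define $E(t)$, construct $Q$, and relate $E$ to
$\Loj$.

In Section~\ref{s:newton}, we identify $E(t)$ with a Newton number and
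construct $R$.

In Section~\ref{s:loj}, we compare $Q$ with $R$, which proves
Theorem~\ref{thm:main}.

In Section~\ref{s:jacob}, which is independent of the preceding three, we
prove Theorem~\ref{thm:polygons}.
\end{block}

\section{The multiplicity function} \label{s:mult}

\begin{block} \label{block:facts}
In this section, $f$ need not be nondegenerate. We write $e(\aaa)$ for the
Hilbert--Samuel multiplicity of a proper ideal of finite colength in a ring
of convergent power series in $N$ variables. If $\aaa$ has $N$ generators,
then $e(\aaa)$ is its colength, and this number is additive when one
generator is factored as a product. We use two classical theorems.
\begin{itemize}
\item
(Rees \cite{Rees}.) If $\bbb\subset\aaa$ are such ideals, then
$e(\aaa)\leq e(\bbb)$, with equality if and only if $\aaa$ is integral over
$\bbb$.
\item
(Lejeune-Jalabert and Teissier \cite{LT}.) A germ $\phi$ is integral over
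$(h_1,\ldots,h_k)$ if and only if $|\phi|=O(\max_i|h_i|)$ near $0$. This
holds if and only if, along every analytic arc through $0$, some $h_i$ has
order at most that of $\phi$.
\end{itemize}
\end{block}

\begin{definition}
Let $\N=\{0,1,2,\ldots\}$, $f_i=\partial f/\partial z_i$ and
$\jjj=(f_0,\ldots,f_n)$. Fix a real number $t>0$. To
$u=(a,b)\in\N^N\times\N^N$ we attach a germ and a weight,
\[
  M_u=z_0^{a_0}\cdots z_n^{a_n}f_0^{b_0}\cdots f_n^{b_n},\qquad
  w(u)=\frac{|a|}{t}+|b|,
\]
where $|\cdot|$ is the sum of the entries. For real $k$, let
$\cI_k\subset\cO$ be the ideal generated by all $M_u$ with $w(u)\geq k$. Set
\[
  E(t)=\lim_{k\to\infty}\frac{N!}{k^N}\dim_\C\cO/\cI_k.
\]
\end{definition}

\begin{lemma} \label{lem:count}
The limit exists and is nondecreasing in $t$. For each $t>0$, there is a
polynomial $Q\in\N[T]$, depending on $t$, such that $E(t)=Q(t)$.
\end{lemma}

\begin{proof}
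Order $\N^{2N}$ by weight, breaking ties lexicographically. This order
$\prec$ is invariant under translation, and each element has finitely many
predecessors. Let $\cI_{\succ u}$ be the ideal generated by the $M_{u'}$ with
$u'\succ u$, and set
\[
  B=\set{u\in\N^{2N}}{M_u\notin\cI_{\succ u}}.
\]
Since $\m M_u\subset\cI_{\succ u}$, adjoining $M_u$ to $\cI_{\succ u}$ lowers
the colength by one if $u\in B$, and changes nothing otherwise. Therefore
\[
  \dim_\C\cO/\cI_k=\#\set{u\in B}{w(u)<k}.
\]

If $M_u\in\cI_{\succ u}$, then multiplication by $M_{u'}$ gives
$M_{u+u'}\in\cI_{\succ u+u'}$. By Dickson's lemma, the complement of $B$ is
thus a finite union of translates of $\N^{2N}$. So, for a large integer $c$,
whether $u$ lies in $B$ depends only on the $2N$ numbers $\min(u_l,c)$.
Grouping the elements of $B$ by these numbers splits $B$ into finitely many
disjoint sets $u+\N^A$, where $A$ is a set of coordinates.

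If $A$ consists of $i$ of the $a$-coordinates and $j$ of the $b$-coordinates,
then the number of points of weight $<k$ in $u+\N^A$ is asymptotic to
$t^ik^{i+j}/(i+j)!$. As $\cI_k\supset\m^{\lceil tk\rceil}$, the total is
$O(k^N)$, so $i+j\leq N$ always. Hence the limit exists, and it is the sum of
$t^i$ over the sets with $i+j=N$. Finally, $\cI_k$ shrinks as $t$ grows, so
$E$ is nondecreasing.
\end{proof}

\begin{block} \label{block:cover}
For rational $t$, the number $E(t)$ comes from an ordinary multiplicity.
Write $t=r/q$ with positive integers $r,q$, and substitute $z_i=y_i^q$. The
ring $\tO=\C\{y_0,\ldots,y_n\}$ is then free of rank $q^N$ over $\cO$. Set
\[
  \aaa=\jjj\tO+(y_0^r,\ldots,y_n^r).
\]
For $l\in\N$, the monomial $z_i^l$ is divisible by
$(y_i^r)^{\lfloor l/t\rfloor}$, and $(y_i^r)^l$ is divisible by
$z_i^{\lfloor tl\rfloor}$. This gives
$\cI_{k+N}\tO\subset\aaa^k\subset\cI_{k-N/t}\tO$ for all $k\in\N$. Comparing
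colengths, we obtain
\begin{equation} \label{eq:cover}
  e(\aaa)=q^NE(t).
\end{equation}
\end{block}

\begin{lemma} \label{lem:rees}
We have $E(t)<\mu$ for $0<t<\Loj$, and $E(t)=\mu$ for $t>\Loj$.
\end{lemma}

\begin{proof}
By monotonicity, it suffices to consider $t=r/q$. We have
$\jjj\tO\subset\aaa$ and $e(\jjj\tO)=q^N\mu$. By \eqref{eq:cover} and Rees's
theorem, $E(t)\leq\mu$, with equality if and only if each $y_i^r$ is integral
over $\jjj\tO$. Since $|y_i^r|=|z_i|^t$, this condition says that
$\|z\|^t=O(\|\nabla f(z)\|)$.
\end{proof}

\section{Newton diagrams with axial vertices} \label{s:newton}

\begin{block} \label{block:kou}
In this section and the next, $f$ is Newton nondegenerate. We compute $E(t)$
a second time, using the following theorem of Kouchnirenko
\cite[Th\'eor\`eme A.I]{Kou}. If $G\in\C\{y_1,\ldots,y_k\}$ vanishes at $0$
and is Newton nondegenerate, and its Newton polyhedron $\Gamma_+(G)$ meets
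every axis, then
\begin{equation} \label{eq:kou}
  \dim_\C\frac{\C\{y_1,\ldots,y_k\}}{(y_1\partial_1G,\ldots,y_k\partial_kG)}
  =k!\,\Vol_k\left(\R_{\geq0}^k\setminus\Gamma_+(G)\right).
\end{equation}
\end{block}

\begin{definition}
Let $\be_0,\ldots,\be_n$ be the standard basis of $\R^N$. For real $\beta>1$,
set
\[
  \Gamma_+^\beta
  =\conv\left(\supp f\cup\{\beta\be_0,\ldots,\beta\be_n\}\right)+\R^N_{\geq0},
  \qquad
  V_I(\beta)=|I|!\,\Vol_{|I|}\left(\R^I_{\geq0}\setminus\Gamma^\beta_+\right),
\]
with $V_\emptyset(\beta)=1$. The corresponding Newton number is
$\nu(\Gamma^\beta_-)=\sum_I(-1)^{N-|I|}V_I(\beta)$. It is continuous in
$\beta$, because
$(\gamma/\beta)\Gamma_+^\beta\subset\Gamma_+^\gamma\subset\Gamma_+^\beta$ for
$\beta\leq\gamma$.
\end{definition}

\begin{lemma} \label{lem:newton}
For every real $t>0$, we have $E(t)=\nu(\Gamma_-^{t+1})$.
\end{lemma}

\begin{proof}
One side is monotone and the other is continuous, so we may take $t=r/q$ as
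in \ref{block:cover}. Set $p=q+r$ and, for $\varepsilon\in\C^N$,
\[
  G=f(y_0^q,\ldots,y_n^q)+\sum_{i=0}^n\varepsilon_iy_i^p,\qquad
  h_i=qf_i+p\varepsilon_iy_i^r\in\tO.
\]
Then $y_i\partial_iG=y_i^qh_i$.

For almost all $\varepsilon$, the germ $G$ has Newton polyhedron
$q\Gamma_+^{t+1}$ and is nondegenerate. Indeed, if a compact face contains no
$p\be_i$, then its face polynomial is one of $f$, composed with an unramified
covering of the torus. If it contains $p\be_i$, then its face polynomial is
$y_i^p(\varepsilon_i+\psi)$, with $\psi$ independent of $\varepsilon_i$. By
Euler's identity, this polynomial vanishes at its critical points. A critical
point in the torus therefore makes $-\varepsilon_i$ a critical value of
$\psi$, and Sard's theorem applies. We fix such an $\varepsilon$.

Next, take a nonconstant arc through $0$, and let $v_j\in(0,\infty]$ be the
order of $y_j$ along it. By nondegeneracy on the face where $v$ is minimal,
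some $y_i\partial_iG$ has order exactly $\min_{\Gamma_+(G)}v$, which is at
most $p\min_jv_j$. For this $i$, the order of $h_i$ is at most
\[
  p\min_jv_j-qv_i\leq r\min_jv_j.
\]
So all the $y_j^r$ are integral over $(h_0,\ldots,h_n)$. Together with the
$h_i$ they generate $\aaa$, and hence $e(\aaa)=e(h_0,\ldots,h_n)$.

Finally, let $\lambda_I$ be the colength of the ideal generated by the $h_i$
with $i\in I$ and the $y_i$ with $i\notin I$. The restriction of $G$ to any
coordinate subspace $\C^K$ satisfies the hypotheses of \eqref{eq:kou}. By
additivity of the colength in the factors of $y_i^qh_i$, we get
\[
  q^{|K|}V_K(t+1)=\sum_{I\subset K}q^{|K|-|I|}\lambda_I,
\]
which also holds for $K=\emptyset$. Divide by $q^{|K|}$ and take the
alternating sum over $K$. Only $I=\{0,\ldots,n\}$ survives, and so
\[
  \nu(\Gamma_-^{t+1})=q^{-N}e(h_0,\ldots,h_n)=q^{-N}e(\aaa)=E(t).\qedhere
\]
\end{proof}

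\begin{definition}
For $\alpha\in\R$, set
\[
  \sigma(\alpha)=(-1)^N+\sum_{\maxax(F)\leq\alpha}
  (-1)^{N-|I|}\,|I|!\,\Vol_{|I|}(F_-).
\]
Here $F$ runs through the coordinate facets of $\Gamma$, and $\R^I$ is the
linear span of $F$. This is a right continuous step function with integer
values. It can jump only at the numbers $\maxax(F)$.
\end{definition}

\begin{lemma} \label{lem:volume}
For each irrational $\beta>1$, there is a polynomial $R\in\Z[T]$ with
$R(\beta)=\nu(\Gamma_-^\beta)$ and $R(0)=\sigma(\beta)$.
\end{lemma}

\begin{proof}
For $I\neq\emptyset$, the number $V_I(\beta)$ is the sum of
$|I|!\Vol_{|I|}(F_-)$ over the compact facets $F$ of
$\Gamma_+^\beta\cap\R^I$. Those containing no $\beta\be_i$ are the compact
facets of $\Gamma_+\cap\R^I$ whose affine hull passes strictly below every
$\beta\be_i$, $i\in I$. This condition means that $\maxax(F)<\beta$. Together
with the term $I=\emptyset$, these facets therefore contribute
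$\sigma(\beta)$ to $\nu(\Gamma_-^\beta)$.

Any other facet contains some $\beta\be_i$. Triangulate it using its
vertices, each of which is a lattice point or one of the $\beta\be_j$. Its
affine hull has an irrational intercept, so it is not spanned by lattice
points. Each maximal simplex thus has $k\geq1$ vertices of the form
$\beta\be_j$. Up to sign, the simplex contributes the determinant of its
vertices, which is an integer times $\beta^k$. Replacing $\beta$ by $T$ in
these contributions, and adding the integer $\sigma(\beta)$, gives $R$.
\end{proof}

\section{The \L ojasiewicz exponent from Newton numbers} \label{s:loj}

\begin{block}
In this section we prove Theorem~\ref{thm:main}. We first relate $\sigma$ to
the subdiagrams $s_\alpha(\Gamma)$.

Let $d\geq2$ be the multiplicity of $f$. We have $\maxax(v)\geq d$ for all
$v$, with equality for $v=(1,\ldots,1)$. So $s_\alpha(\Gamma)$ is nonempty
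exactly when $\alpha\geq d$. If a coordinate facet $F$ spanning $\R^I$ lies
in $K(v)$, then $v$ is proportional to $v_F$ on $\R^I$, which gives
$\maxax(v)\geq\maxax(F)$. Hence $F\subset s_\alpha(\Gamma)$ if and only if
$\maxax(F)\leq\alpha$. Only the origin and the cones over coordinate facets
contribute to a Newton number, so
\begin{equation} \label{eq:sigma}
  \nu(s_\alpha(\Gamma)_-)=
  \begin{cases}
    \sigma(\alpha) & \alpha\geq d,\\
    0 & \alpha<d.
  \end{cases}
\end{equation}
For the same reason, $\nu(\Gamma_-)=\sigma(\alpha)$ for large $\alpha$.
\end{block}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t>1$ be transcendental. Take $Q$ from Lemma~\ref{lem:count}, and $R$
from Lemma~\ref{lem:volume} with $\beta=t+1$. By Lemma~\ref{lem:newton}, the
integer polynomial $R(T+1)-Q(T)$ vanishes at $t$, so it is zero. At $T=-1$
this gives
\[
  \sigma(t+1)=Q(-1).
\]
Now apply Lemma~\ref{lem:rees}. If $t<\Loj$, then, as $Q$ has nonnegative
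coefficients and $t>1$,
\[
  \sigma(t+1)=Q(-1)\leq Q(t)=E(t)<\mu.
\]
If $t>\Loj$, then $Q(t)=\mu$. By transcendence, $Q$ is then the constant
$\mu$, so $\sigma(t+1)=\mu$.

Transcendental numbers are dense and $\sigma$ is a right continuous step
function. Therefore, for every real $\alpha\geq2$,
\begin{equation} \label{eq:threshold}
  \sigma(\alpha)<\mu\quad\text{if }\alpha<\Loj+1,\qquad
  \sigma(\alpha)=\mu\quad\text{if }\alpha\geq\Loj+1.
\end{equation}
Taking $\alpha$ large shows that $\nu(\Gamma_-)=\mu$. Now \ref{it:formula}
follows from \eqref{eq:sigma} and \eqref{eq:threshold} when $\alpha\geq d$.
When $\alpha<d$, we have $\nu(s_\alpha(\Gamma)_-)=0<\mu$, and also
$\alpha-1<\Loj$, since $\|\nabla f\|=O(\|z\|^{d-1})$ gives $\Loj\geq d-1$.
This proves \ref{it:formula}.

For $\alpha<2$ we have $\sigma(\alpha)=(-1)^N$. This is less than $\mu$
unless $N$ is even and $\mu=1$, which is the case excluded in \ref{it:facet}.
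In all other cases, \eqref{eq:threshold} thus holds for every real $\alpha$.
So $\sigma$ jumps at $\Loj+1$, and this number is one of the $\maxax(F)$.
\end{proof}

\begin{rem}
Lemmas~\ref{lem:rees} and \ref{lem:newton} give a second formula. The
function $\beta\mapsto\nu(\Gamma_-^\beta)$ is continuous and nondecreasing on
$(1,\infty)$, and $\Loj+1$ is the first point at which it equals
$\nu(\Gamma_-)$.
\end{rem}

\begin{example}
For $f=z_0^2+z_1^3+z_2^5$ we have $E(t)=\min(1,t)\min(2,t)\min(4,t)$. For
transcendental $t$ in $(1,2)$, $(2,4)$ and $(4,\infty)$, the polynomial $Q$
is $T^2$, $2T$ and $8$, respectively. Its values at $-1$ are $1$, $-2$ and
$8$. These are the Newton numbers of the cones over the vertex $z_0^2$, the
edge from $z_0^2$ to $z_1^3$, and the whole diagram. In particular, $\sigma$
need not be monotone, although $E$ is.
\end{example}

\section{The Jacobian polygons of an arbitrary isolated singularity}
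\label{s:jacob}

\begin{block} \label{block:polygons}
In this section we drop nondegeneracy and prove Theorem~\ref{thm:polygons}.
Let $X=\{f=0\}$, let $g$ be a generic linear function, and let $H=\{g=0\}$.
The polar curve $P=\{df\wedge dg=0\}$ is reduced and has no branch in
$X\cup H$ \cite{Tei}. Write $m_q,n_q$ for the orders of $f,g$ on the
normalization of its branch $P_q$. For a generic flag
$H^{(1)}\subset\cdots\subset H^{(n+1)}$, indexed by dimension, set
\[
  \JP(f,0)=\sum_q\newpol{m_q}{n_q},\qquad
  \AJ(f,0)=\sum_{d=0}^n(-1)^{n-d}\,\JP(f|_{H^{(d+1)}},0).
\]
These are formal sums, in which multiplying both entries of a symbol by a
positive integer multiplies the symbol by that integer. Such a sum is
determined by its \emph{length at each slope} $\alpha$: the sum, with
coefficients, of the upper entries of the symbols whose entries have ratio
$\alpha$. Its \emph{degree} is the largest slope with nonzero length.
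Teissier proved that the Jacobian polygons do not depend on the generic
choices, and that $\deg\JP(f,0)=\Loj+1$ \cite{Tei}.
\end{block}

\begin{block} \label{block:resolution}
Let $\pi:Y\to U$ be an embedded resolution of $X$ over a small ball $U$. We
assume that it is an isomorphism outside $0$ and factors through the blow-up
of $0$. Let $D_i$ be the components of $D=\pi^{-1}(0)$, and set
$D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$. We keep the names $f,g$ for the
pullbacks, and write $m_i,n_i$ for their orders along $D_i$. By Bertini's
theorem, $D$ and the strict transforms $\tX,\tH$ form a simple normal
crossing divisor $B$.

We count the zeros of a logarithmic form, a method used for critical points
of products of powers in \cite{Sil}. It rests on the logarithmic
Gauss--Bonnet formula, see \cite{Sil,Alu}: for a simple normal crossing
divisor $B'$ in a compact complex manifold $W$ of dimension $n$,
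\begin{equation} \label{eq:gb}
  \int_Wc_n\left(\Omega^1_W(\log B')\right)=(-1)^n\chi(W\setminus B').
\end{equation}
For plane curves, Theorem~\ref{thm:polygons}\ref{it:res} goes back to Michel
\cite{Mic}.
\end{block}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}\ref{it:res}]
The case $n=0$ is immediate, so let $n\geq1$. The form $df/f$ has residue
$m_i\neq0$ along $D_i$. After shrinking $U$, the quotient
\[
  \cE=\Omega_Y^1(\log B)\big/\cO_Y\,\tfrac{df}{f}
\]
is therefore a vector bundle of rank $n$. The same form splits the residue
sequence along $D_i$, so $\cE|_{D_i}\cong\Omega^1_{D_i}(\log B_i)$, where
$B_i$ is cut out by the other components of $B$.

Let $Z$ be the zero set of the section $dg/g$ of $\cE$. On $Z$ we have
$dg/g=c\cdot df/f$ for a continuous function $c$. Taking residues shows that
$c=n_i/m_i$ on $Z\cap D_i$, that $c=0$ on $Z\cap\tX$, and that $Z$ misses
$\tH$. So $Z$ also misses $\tX$ when $U$ is small. Outside $B$, the section
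defines the polar curve, and $c$ tends to $n_q/m_q$ along $P_q$. Hence $Z$ is
the disjoint union of finitely many closed sets
\[
  Z_\alpha=\bigcup_{m_i/n_i=\alpha}(Z\cap D_i)\;\cup
  \bigcup_{m_q/n_q=\alpha}\tilde P_q,
\]
where $\tilde P_q$ is the strict transform of $P_q$.

The pullback of the Thom class of $\cE$ by our section splits accordingly
into classes $\theta_\alpha\in H^{2n}(Y,Y\setminus Z_\alpha)$. For small
$\eta>0$, the cycles $\{f=\eta\}$ and $\tX+\sum_im_iD_i$ differ by the
boundary of the locally finite chain $f^{-1}([0,\eta])$. This chain meets $Z$
in a compact set, so $\theta_\alpha$ takes the same value on both cycles. On
the first, it counts the intersection points with the branches $P_q$ of slope
$\alpha$. On $D_i$, it gives $\int_{D_i}c_n(\cE)$ if $m_i/n_i=\alpha$, and
zero otherwise. By \eqref{eq:gb},
\[
  \sum_{m_q/n_q=\alpha}m_q
  =(-1)^n\sum_{m_i/n_i=\alpha}m_i\,\chi(D_i^\circ\setminus(\tX\cup\tH)).
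\]
This is the formula for $\JP(f,0)$, one slope at a time.

By Bertini's theorem, the strict transform $Y^{(d+1)}$ of $H^{(d+1)}$ is
smooth and transverse to the strata of $D\cup\tX$. It is thus a resolution of
the same kind for $f|_{H^{(d+1)}}$, with multiplicities $m_i,n_i$ along
$D_i\cap Y^{(d+1)}$. With $Y^{(0)}=\emptyset$, the formula just proved reads
\[
  (-1)^d\,\JP(f|_{H^{(d+1)}},0)
  =\sum_i\chi\left((D_i^\circ\setminus\tX)\cap(Y^{(d+1)}\setminus Y^{(d)})\right)
  \newpol{m_i}{n_i}.
\]
Summing over $d$ gives the formula for $\AJ(f,0)$.
\end{proof}

\begin{block}
Let $\ell_d(\alpha)$ be the total length of $\JP(f|_{H^{(d+1)}},0)$ at slopes
$\geq\alpha$. The next inequality is from \cite[Theorem 6.2]{Sig}. As in
\cite[Theorem 2.6]{Hiep}, we derive it from a symmetric bilinear form, which
for us is the intersection form of a surface.
\end{block}

\begin{lemma} \label{lem:sections}
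For $\alpha>1$ and $1\leq d\leq n$, we have
$\ell_d(\alpha)\geq(\alpha-1)\,\ell_{d-1}(\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $d=n$. Take generic coordinates $x_0,\ldots,x_{n-2},x,y$,
and set $a=\partial_xf$ and $b=\partial_yf$. On the surface
\[
  S=\{\partial_{x_0}f=\cdots=\partial_{x_{n-2}}f=0\}
\]
we have $df=a\,dx+b\,dy$. For generic $\tau\in\C$, the curves
$P=S\cap\{a+\tau b=0\}$ and $P'=S\cap\{y=\tau x\}$ are generic polar curves
of $f$ and of its restriction to $\{y=\tau x\}$. They are reduced, so $S$ is
smooth along them outside $0$.

On $S$, the ideals $(a,b)$ and $(x,y)$ vanish only at $0$. Take a resolution
of $S$ on which both are locally principal, and let $k_i,l_i>0$ be their
orders along the curves $C_i$ over $0$. The strict transforms
$\tilde P,\tilde P'$ are the fibers over $\tau$ of the maps $-a/b$ and $y/x$
to $\mathbb{P}^1$. They meet $\bigcup_iC_i$ transversally at smooth points.

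We claim that they have no such point in common, which is a form of
Teissier's transversality theorem \cite{Tei}. Otherwise, as $\tau$ is
generic, the two maps are equal and nonconstant on some $C_i$. At a general
point of $C_i$, take coordinates $u,s$ with $x=u^{l_i}$ and $s=y/x$. Then
$u\,\partial_uf=l_ix(a+sb)$ has order greater than $k_i+l_i$ in $u$, and
hence so does $f$. But $\partial_sf=bx$ has order exactly $k_i+l_i$, a
contradiction.

By the claim, $b$ and $y-\tau x$ have orders $k_i$ and $l_i$ on a branch of
$\tilde P$ through $C_i$. Likewise, $a+\tau b$ and $x$ have orders $k_i$ and
$l_i$ on a branch of $\tilde P'$ through $C_i$. Since
$df=(a+\tau b)\,dx+b\,d(y-\tau x)$, each of these branches contributes the
symbol with entries $k_i+l_i$ and $l_i$ to its polygon.

Let $A$ be the set of $i$ with $k_i/l_i\geq\alpha-1$. The divisors
$\tilde P+\sum_jk_jC_j$ and $\tilde P'+\sum_jl_jC_j$ are principal, so they
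have intersection number zero with every $C_i$. Therefore
\[
  \frac{\ell_n(\alpha)-(\alpha-1)\ell_{n-1}(\alpha)}{\alpha}
  \geq\sum_{i\in A}\left(l_i\,\tilde P\cdot C_i-k_i\,\tilde P'\cdot C_i\right)
  =\sum_{i\in A}\sum_j(k_il_j-l_ik_j)\,C_i\cdot C_j.
\]
The terms with $j\in A$ cancel by antisymmetry, and the others are
nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}\ref{it:deg}]
For $n=0$ the two polygons coincide, so let $n\geq1$. If $\alpha>2$, then
Lemma~\ref{lem:sections} gives
$\ell_n(\alpha)\geq\cdots\geq\ell_0(\alpha)\geq0$, and the first inequality
is strict when $\ell_n(\alpha)>0$. The total length of $\AJ(f,0)$ at slopes
$\geq\alpha$ is the alternating sum of these numbers. It is thus positive for
$\alpha\leq\deg\JP(f,0)$ and zero for larger $\alpha$. This settles the case
$\deg\JP(f,0)>2$.

Otherwise $\Loj=1$, so the Hessian of $f$ is invertible and, by assumption,
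$n$ is even. Every generic section is then a Morse point with the same
Jacobian polygon as $f$, and so $\AJ(f,0)=\JP(f,0)$.
\end{proof}

\begin{thebibliography}{EOR18}

\bibitem[Alu99]{Alu}
P.~Aluffi.
Differential forms with logarithmic poles and Chern--Schwartz--MacPherson
classes of singular varieties.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999), 619--624.

\bibitem[BE11]{BE}
C.~Bivi\`a-Ausina and S.~Encinas.
\L ojasiewicz exponent of families of ideals, Rees mixed multiplicities and
Newton filtrations. arXiv:1103.1731.

\bibitem[Biv09]{Biv}
C.~Bivi\`a-Ausina.
Local \L ojasiewicz exponents, Milnor numbers and mixed multiplicities of
ideals. \emph{Math. Z.} 262 (2009), 389--409.

\bibitem[BKO20]{BKO}
S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik.
The \L ojasiewicz exponent of non-degenerate surface singularities.
arXiv:2010.06071.

\bibitem[Brz19]{Brz}
S.~Brzostowski.
A note on the \L ojasiewicz exponent of non-degenerate isolated hypersurface
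singularities. In \emph{Analytic and Algebraic Geometry 3},
\L\'od\'z University Press, 2019.

\bibitem[CLO15]{CLO}
D.~Cox, J.~Little and D.~O'Shea.
\emph{Ideals, Varieties, and Algorithms}. Fourth edition, Springer, 2015.

\bibitem[EOR18]{EOR}
C.~Eyral, G.~Oleksik and A.~R\'o\.zycki.
L\^e numbers and Newton diagram. arXiv:1812.00614.

\bibitem[Kou76]{Kou}
A.~G.~Kouchnirenko.
Poly\`edres de Newton et nombres de Milnor.
\emph{Invent. Math.} 32 (1976), 1--31.

\bibitem[Len98]{Len}
A.~Lenarcik.
On the \L ojasiewicz exponent of the gradient of a holomorphic function.
\emph{Banach Center Publ.} 44 (1998), 149--166.

\bibitem[LT08]{LT}
M.~Lejeune-Jalabert and B.~Teissier.
Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) 17 (2008), 781--859.

\bibitem[Mic08]{Mic}
F.~Michel.
Jacobian curves for normal complex surfaces.
In \emph{Singularities II}, Contemp. Math. 475 (2008), 135--150.

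\bibitem[Pha26]{Hiep}
Pham Hoang Hiep.
Mixed Monge--Amp\`ere masses of real order and log canonical thresholds.
arXiv:2612.29182.

\bibitem[Ree61]{Rees}
D.~Rees.
$\mathfrak a$-transforms of local rings and a theorem on multiplicities of
ideals. \emph{Proc. Cambridge Philos. Soc.} 57 (1961), 8--17.

\bibitem[Sig25]{Sig}
B.~Sigurðsson.
On the Jacobian polygon and \L ojasiewicz exponent of isolated complex
hypersurface singularities. arXiv:2509.06150.

\bibitem[Sil96]{Sil}
R.~Silvotti.
On a conjecture of Varchenko.
\emph{Invent. Math.} 126 (1996), 235--248.

\bibitem[Tei77]{Tei}
B.~Teissier.
Vari\'et\'es polaires I. Invariants polaires des singularit\'es
d'hypersurfaces. \emph{Invent. Math.} 40 (1977), 267--292.

\end{thebibliography}

\end{document}
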